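\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,float,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Enc}{\mathrm{Enc}}
\newcommand{\Mem}{\mathsf{Mem}}
\newcommand{\Car}{\mathsf{Car}}

\begin{document}

\title{A barrier at $3/2$ for approximate pure Nash equilibria\\ in linear congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In congestion games with linear cost functions, polynomially many best-response computations suffice to find a $(1.61+\epsilon)$-approximate pure Nash equilibrium~\cite{SR}. We show that this factor is close to optimal for algorithms of this kind. For every $\alpha<3/2$, a randomized algorithm that accesses the strategy sets through best responses to arbitrary resource prices needs exponentially many queries to find an $\alpha$-approximate equilibrium. The bound is unconditional. It holds even if only constantly many players have costs of any given order of magnitude. For such games we give a polynomial-time algorithm with factor $3/2+\epsilon$, so their threshold is exactly $3/2$. For games with explicitly listed strategies, we show that no factor below $4/3$ is achievable in quasi-polynomial time, unless every problem in UEOPL can be solved in quasi-polynomial time.
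\end{abstract}

\section{Introduction}

In a congestion game each player selects a set of resources and pays for each of them an amount that depends on the number of its users. Rosenthal~\cite{Ros} showed that selfish improvements always end in a pure Nash equilibrium. Finding one is PLS-complete~\cite{FPT}, even for linear cost functions~\cite{ARV}. One therefore asks for an $\alpha$-approximate equilibrium, in which no player can reduce its cost by more than a factor $\alpha$. We study how small $\alpha$ can be made efficiently when the cost functions are linear.

\subsubsection*{Algorithms for approximate equilibria}
For symmetric games every $\alpha>1$ is achievable~\cite{CS}. For general linear games, Caragiannis et al.~\cite{CFGS} obtain $2+\epsilon$ by scheduling best responses from expensive players to cheap ones. Skopalik and Ravindran Vijayalakshmi~\cite{SR} let players respond to modified cost functions and obtain $1.61+\epsilon$. Both algorithms use the strategy sets only to find a cheapest strategy under given resource prices. This is why they also apply to games with exponentially many strategies, such as network games.

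\subsubsection*{Lower bounds}
Skopalik and V\"ocking~\cite{SV} prove PLS-completeness for every $\alpha$ using steep cost functions, and Caragiannis et al.~\cite{CFGS} do so using negative coefficients. Neither result covers the games to which the algorithms above apply. This gap is pointed out in the conclusion of~\cite{SR}, and we know of no published constant lower bound for linear games. The best approximation factor for the minimum of Rosenthal's potential in linear games is $3/2$, unless $\mathrm{P}=\mathrm{NP}$~\cite{PG,BFGTV}. That result gives no lower bound for equilibria, which need not minimize the potential.

\subsubsection*{Our Contribution}
A \emph{best-response query} names a player and a price for every resource, and returns a cheapest strategy of that player. The \emph{width} of a game is the largest number of players whose optimal costs, when alone in the game, are within a factor two of each other. Our main result is the following.

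\begin{theorem}\label{thm:query}
For every $\alpha<3/2$ there are linear congestion games of constant width, with $n^{O(1)}$ players, resources and bits per coefficient, on which every randomized algorithm needs $\Omega(2^n)$ best-response queries to find an $\alpha$-approximate equilibrium with probability at least $1/2$.
\end{theorem}

The algorithm may use arbitrary prices and unlimited computation. The theorem therefore covers every modification of the cost functions and every schedule of moves, as well as the rounding of convex relaxations solved through such queries. For bounded width, the constant is tight.

\begin{theorem}\label{thm:alg}
In a linear congestion game with $N$ players and width $\omega$, a $(3/2+\epsilon)$-approximate equilibrium can be computed with best-response queries in time $(N/\epsilon)^{O(\omega)}$ times a polynomial in the encoding length of the cost functions.
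\end{theorem}

Our third result places no restriction on the algorithm. It refers to the class UEOPL~\cite{FGMS}, which contains P-matrix linear complementarity and unique sink orientations. The line-following problems behind this class are hard under cryptographic assumptions~\cite{BPR,BCH}.

\begin{theorem}\label{thm:explicit}
For every $\alpha<4/3$, finding an $\alpha$-approximate equilibrium of a linear congestion game with explicitly listed strategies is UEOPL-hard under quasi-polynomial-time reductions.
\end{theorem}

\begin{table}[H]
\centering
\begin{tabular}{|l|c|c|}
\hline
Access to the strategies & Lower bound & Upper bound\\
\hline
Queries, bounded width & $3/2-\epsilon$ (Theorem~\ref{thm:query}) & $3/2+\epsilon$ (Theorem~\ref{thm:alg})\\
Queries, any width & $3/2-\epsilon$ (Theorem~\ref{thm:query}) & $1.61+\epsilon$~\cite{SR}\\
Explicit lists & $4/3-\epsilon$ (Theorem~\ref{thm:explicit}) & $1.61+\epsilon$~\cite{SR}\\
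\hline
\end{tabular}
\caption{Approximation factors for linear congestion games. Only the last lower bound is conditional.}
\end{table}

Heavy players, meaning those with large costs, easily control light ones. A hard instance also needs light players to impose a string on much heavier ones. We call a device that does this a \emph{channel}. Its players choose labels, which are hashed to resources so that agreeing players in different layers never meet. A player who disagrees with everybody meets on average one other player per resource, lighter and heavier ones equally often.

Suppose that the lighter players hold the right label and the heavier ones do not. A wrong label then costs $2$ and the right one costs $3/2$, which gives the ratio $4/3$. To reach $3/2$ we place the players on a tree whose nodes have more children than players. By the pigeonhole principle, some player with a wrong label can then avoid all other wrong players, and its cost drops from $3/2$ to $1$.

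The hashing is a form of Feige's partition systems~\cite{Feige}, which Paccagnan and Gairing~\cite{PG} brought to congestion games. Circuits with geometrically decreasing weights are standard, see e.g.~\cite{SV}. The way a label travels along a channel resembles the decoding of spatially coupled codes~\cite{KRU}. Theorem~\ref{thm:alg} combines the phases of~\cite{CFGS} with randomized rounding as in~\cite{MS,PG,BFGTV}.

\section{Definitions and Preliminaries}\label{sec:prelim}

A linear congestion game has players $\mathcal N=\{1,\dots,N\}$, resources $E$, strategy sets $S_u\subseteq 2^E$ and cost functions $f_e(x)=a_ex+a'_e$ with rational $a_e,a'_e\ge0$. In a state $s$, let $n_e(s)$ be the number of users of $e$, and let $n_e^F(s)$ count those in $F\subseteq\mathcal N$. Player $u$ pays $c_u(s)=\sum_{e\in s_u}f_e(n_e(s))$. For $\alpha\ge1$, the state is an $\alpha$-approximate equilibrium, or \emph{$\alpha$-equilibrium}, if $c_u(s)\le\alpha\, c_u(s'_u,s_{-u})$ for all $u$ and $s'_u\in S_u$.

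The potential of $F$ is
\[
\phi_F(s)=\sum_{e\in E}\sum_{i=1}^{n_e^F(s)}f_e\big(n_e^{\mathcal N\setminus F}(s)+i\big).
\]
It is the total that the players of $F$ pay on arrival if they are inserted last, one by one in any order. A change of strategies within $F$ changes $\phi_F$ and $\phi=\phi_{\mathcal N}$ by the same amount.

The \emph{solo cost} of a strategy $s_u$ is $\sum_{e\in s_u}f_e(1)$. Its actual cost lies between its solo cost and $N$ times that. Let $\ell_u$ be the least solo cost in $S_u$. The width is the maximum over $x>0$ of the number of players with $x<\ell_u\le 2x$.

In the query model the players, resources and cost functions are given. A query $(u,\pi)$ with $\pi\in\mathbb Q^E$ returns a strategy $s_u\in S_u$ minimizing $\sum_{e\in s_u}\pi_e$, with ties broken lexicographically. Our algorithm uses only non-negative prices.

Both lower bounds start from a variant of the sink-of-verifiable-line problem~\cite{BPR}.

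\begin{definition}
A \emph{line instance} consists of a predicate $R(p,x)$ and a map $\sigma(p,x)\in\{0,1\}^n$, defined for positions $p\in\{0,\dots,2^m-1\}$ and $x\in\{0,1\}^n$, with $R(0,0^n)=1$. We call $x$ a \emph{witness} for $p$ if $R(p,x)=1$. The position $2^m$ has no witness. A \emph{solution} is either a witness $x$ for some $p$ such that $\sigma(p,x)$ is not a witness for $p+1$, or two witnesses for the same position.
\end{definition}

\begin{lemma}\label{lem:line}
Every problem in UEOPL reduces in polynomial time to solving a line instance given by circuits.
\end{lemma}

The lemmas of this section are proved in the Appendix.

\subsection{Circuits inside a game}

In the lower bounds every cost function has the form $a_ex$, and we call $a_e$ the \emph{weight} of $e$. Fix $\alpha<3/2$ and a power of two $k\ge16$ with
\begin{equation}\label{eq:k}
3/2-2/k>\alpha\,(1+2/k).
\end{equation}
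Hidden constants may depend on $k$. Put $\gamma=1+1/k^2$ and $\Lambda=5k$, and note that $\gamma^{-k}\ge1-1/k$. Let $\Enc$ be a systematic binary code of polynomial length and relative distance at least $1/2-1/k$, such as a Reed--Solomon code concatenated with the Hadamard code.

A \emph{wire} is a bit determined by the strategy of one player, its source. Another player reads a wire through a \emph{probe} of weight $w$, which consists of two new resources $e_0,e_1$ of weight $w$. A strategy of the source that gives the wire the value $b$ contains $e_{1-b}$. Each strategy of the probing player \emph{guesses} a bit $b'$ and contains $e_{b'}$. Both players pay $w$ if the guess is right and $2w$ otherwise.

A \emph{reader} of weight $w$ is a player whose probes have equal weights summing to $w$, and whose strategies guess words from a code of relative distance at least $1/2-1/k$.

\begin{lemma}\label{lem:reader}
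Suppose that a reader of weight $w$ never pays more than $w/k$ outside its own probes. If in an $\alpha$-equilibrium some strategy of the reader guesses all probed wires correctly, then so does its current strategy.
\end{lemma}

A \emph{gate} is a reader with two probes and one strategy for each pair of guesses. Its output wire is a Boolean function of the guesses. A \emph{lookup gate} evaluates an arbitrary Boolean function of a long argument $a$. Ordinary gates first compute $\Enc(a)$, and the lookup gate is a reader with one strategy for each codeword. Constant inputs are wires of one extra player with a single strategy.

\begin{lemma}\label{lem:circuit}
Consider a circuit with $J$ gates, each of which pays at most $W$ for being used outside the circuit. Number the gates $1,\dots,J$ in reverse topological order and give gate $i$ the weight $W\Lambda^i$. Then all gates are correct in every $\alpha$-equilibrium, and their probes have total weight at most $W\Lambda^{J+1}$.
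\end{lemma}

\subsubsection*{Guards}
Circuits can also forbid strategies. Let $u$ be a player who never pays more than $(k^2+1)c$, where $c$ is a number that we call its \emph{scale}. Let each strategy of $u$ require at most $q$ conditions computed by a circuit. The strategy is \emph{allowed} if these conditions hold.

For each condition we add a resource of weight $c/(kq)$ to the strategies that require it. We also add $3k^3q$ gates, the \emph{guards}, that compute the condition and use this resource whenever their output is $0$. The same guards can serve many players.

\begin{lemma}\label{lem:guard}
In an $\alpha$-equilibrium with correct guards, $u$ plays an allowed strategy if it has one. The added resources cost at most $c/k$ in an allowed strategy. In every state they cost each guard at most $4k^2c$.
\end{lemma}

\section{Approximate Equilibria from Best Responses}\label{sec:query}

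We first show that channels suffice to encode a line instance. We then build a channel for every $\alpha<3/2$, and finally give the matching algorithm.

\subsection{From Channels to Hard Games}

\begin{definition}\label{def:channel}
A \emph{channel} of gain $\Gamma\ge2$ is a set of players with input probes of total weight at most $1$ and with output wires. It comes with a \emph{control circuit}, whose input is a position. The channel may probe the control gates and use them as guards, at a cost of at most $\Theta\Gamma$ to each. Neither $\Theta\ge1$ nor the control circuit depends on $\Gamma$.

The following must hold whenever the output wires are probed with total weight at most $\Gamma$. Suppose that, in an $\alpha$-equilibrium, the control gates are correct for the position $p$ and the input wires show $\Enc(x)$ for a witness $x$ for $p$. Then the output wires show $\Enc(x)$, or a second witness for $p$ can be computed from the state in time polynomial in the size of the channel.
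\end{definition}

\begin{lemma}\label{lem:counter}
Given channels of every gain for a line instance, one can construct a game in which every $\alpha$-equilibrium yields a solution. It consists of $m+1$ circuits with at most $J$ gates each and $2m$ channels of gain $8\Theta\Lambda^{J+1}$. Here $J$ is polynomial in $m$, $n$ and the sizes of $R$, $\sigma$ and the control circuit.
\end{lemma}

\begin{proof}
The game is a binary counter. Level $j\in\{1,\dots,m\}$ has a memory channel $\Mem_j$ and a carry channel $\Car_j$. Let $y_j$ be the systematic part of the output of $\Mem_j$. Writing positions in binary, define successively
\[
p_j=b_1\dots b_{j-1}10\dots0,\qquad b_j=R(p_j,y_j),\qquad q_j=(b_1\dots b_{j-1}11\dots1)+1 \bmod 2^m .
\]
For $0\le j\le m$, a circuit $L_j$ reads $y_1,\dots,y_j$ and computes $b_1,\dots,b_j$. The circuit $L_{j-1}$ contains the control circuit of $\Mem_j$ with position $p_j$, and that of $\Car_j$ with position $q_j$.

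The circuit $L_m$ computes $p=b_1\dots b_m$. It sets $x=y_j$ for the last $j$ with $b_j=1$, or $x=0^n$ if there is none. It outputs $\Enc(x')$ for $x'=\sigma(p,x)$, and this is the input of both channels of level $m$. For $j<m$, both channels of level $j$ take the output of $\Car_{j+1}$ as their input.

Let $K=4\Theta\Lambda^{J+1}$, $\Gamma=2K$ and $U_j=K^{m-j}$. Multiply all weights in the channels of level $j$ by $U_j$. A gate of $L_j$ pays at most $\Theta\Gamma U_{j+1}=2\Theta U_j$ for outside use if $j<m$, and at most $4U_m$ if $j=m$. We apply Lemma~\ref{lem:circuit} with $W=4\Theta U_j$, so the probes of $L_j$ weigh at most $KU_j$. The output of $\Mem_i$ is then probed with weight at most $\sum_{j\ge i}KU_j\le\Gamma U_i$. The output of $\Car_i$ is probed with weight at most $2U_{i-1}=\Gamma U_i$. Hence Definition~\ref{def:channel} applies to every channel.

In an $\alpha$-equilibrium all circuits are correct, so $x$ is a witness for $p$. If $x'$ is not a witness for $p+1$, we have a solution. Otherwise $p<2^m-1$. Let $j$ be the last index with $b_j=0$. Then $p_j=p+1$, and $q_i=p+1$ for all $i>j$. Unless some channel yields a second witness for $p+1$, the string $x'$ passes through $\Car_m,\dots,\Car_{j+1}$ and then through $\Mem_j$. This gives $y_j=x'$ and $b_j=1$, a contradiction.
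\end{proof}

\subsection{A Channel for Every Factor below $3/2$}

In this subsection every position $p$ has exactly one witness $x_p$. Every pair $(p,x)$ has a color $\chi(p,x)\in\mathbb Z_k$, which for now is arbitrary.

We use a polynomial-size family $\mathcal H$ of functions $h:\{0,1\}^n\to\mathbb Z_k$ such that each $h(x)$ is uniform and
\begin{equation}\label{eq:hash}
\Pr_h[h(x')=b'\mid h(x)=b]\ge\frac{1-1/k}{k}\qquad\text{for all }x\ne x'\text{ and all }b,b'.
\end{equation}
To obtain it, read $x$ as the coefficients of a polynomial over a binary field with between $kn$ and $2kn$ elements. For random field elements $z,a,a'$, let $h(x)$ be the first $\log_2k$ bits of $a\,x(z)+a'$.

Take a complete $(k+1)$-ary tree of depth $T$, where $T$ is a constant with $\gamma^{T-k}\ge8k^6(k+1)$. Put $k$ players at every inner node. Each player \emph{points} to a child of its node and holds a \emph{label} $x\in\{0,1\}^n$.

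For each node $w$ of depth $i\ge k$ and each $h\in\mathcal H$ there is a resource $(w,h)$ of weight
\[
\frac{k}{|\mathcal H|}\,\gamma^{T-i}(k+1)^{-i}.
\]
A player at depth $j$ with label $x$ uses $(w,h)$ if and only if $w$ lies in the subtree it points to, $i\le j+k$, and $h(x)\equiv j\pmod k$. The tree resources in each of its strategies have total weight
\[
c_j=(k+1)^{-j-1}\sum_{i=\max(j+1,k)}^{\min(j+k,T)}\gamma^{T-i}.
\]
This is its scale. No tree resource has more than $k^2$ users. The players are of two kinds.
\begin{itemize}
\item A player at depth $j>T-k$ is a \emph{seed}. It may hold any label $x$. It is a reader of weight $k^3c_j$ on the input wires and guesses $\Enc(x)$.
\item A player at depth $j\le T-k$ has one strategy for each child and each pair $(p,x)$ such that $x=x_p$ or $\chi(p,x)\equiv j\pmod k$. Through guards, this strategy requires the $m$ conditions that the bits of the control position are those of $p$.
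\end{itemize}
The output wires are the bits of $\Enc(x)$, where $x$ is the label of one fixed player at the root.

The scales of the seeds at one depth sum to at most $k\gamma^k\le2k$, so the input probes weigh at most $2k^5$. Since $c_0=\gamma^{T-k}/(k+1)\ge8k^6$, output probes of total weight $4k^5$ cost the root player at most $c_0/k$. The tree can thus carry twice the weight that it takes in.

\begin{lemma}\label{lem:tree}
Let the output probes weigh at most $4k^5$. Suppose that, in an $\alpha$-equilibrium, the guards are correct for the position $p$ and the input wires show $\Enc(x_p)$. Then every player of the tree holds the label $x_p$.
\end{lemma}

\begin{proof}
Call a player \emph{wrong} if its label is not $x_p$. By Lemma~\ref{lem:reader} no seed is wrong. By Lemma~\ref{lem:guard} all other players use the position $p$.

We first bound the cost of a wrong player $u$ at depth $j\le T-k$. Its label has color $j$, so it differs from all labels held at the depths $j+1,\dots,j+k-1$. Fix $i$ with $\max(j+1,k)\le i\le j+k$, and choose a uniformly random resource $(w,h)$ of $u$ with $w$ at depth $i$. At each of the $i-j-1$ depths strictly between $j$ and $i$, the expected number of players pointing towards $w$ is $k/(k+1)$. By~\eqref{eq:hash}, each of them uses $(w,h)$ with probability at least $(1-1/k)/k$.

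The average of $i-j-1$ over the range of $i$ is at least $(k-1)/2$, and the terms of $c_j$ differ by a factor of at most $\gamma^k$. Hence
\begin{equation}\label{eq:wrong}
\frac{c_u(s)}{c_j}\ \ge\ 1+\frac{k}{k+1}\cdot\frac{1-1/k}{k}\cdot\gamma^{-k}\,\frac{k-1}{2}\ \ge\ 1+\frac{(1-1/k)^4}{2}\ \ge\ \frac32-\frac2k .
\end{equation}

Call a node \emph{clean} if no wrong player at a proper ancestor points towards it. We show by induction from the leaves that the subtree of a clean node $v$ contains no wrong player. This is clear at depths greater than $T-k$, so let $v$ have depth $j\le T-k$.

The node $v$ has $k$ players and $k+1$ children, so nobody points to some child $v'$. This child is clean, and by induction its subtree contains no wrong player. Suppose that a wrong player $u$ at $v$ switches to the child $v'$ and the pair $(p,x_p)$. Any other user of one of its new tree resources is either above $v$ and points towards $v$, or lies in the subtree of $v'$. In both cases it holds $x_p$, and its depth differs from $j$ modulo $k$. But $h(x_p)$ takes only one value, so no such user exists.

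Including guards and output probes, $u$ would therefore pay at most $(1+2/k)c_j$. By~\eqref{eq:k} and~\eqref{eq:wrong} this contradicts the equilibrium condition. So no player at $v$ is wrong. All children of $v$ are then clean, and the induction hypothesis applies to them. The lemma follows because the root is clean.
\end{proof}

For a channel of gain $\Gamma$, take one tree for each $i\ge0$ with $2^i<\Gamma$, and multiply its weights by $2^i/(2k^5)$. The seeds of each tree after the first read the output of the preceding tree. All trees share one control circuit, which consists of the $O(m^2)$ guards. The scales of all players sum to $O(\Gamma)$, so Lemma~\ref{lem:guard} gives $\Theta=O(1)$. Applying Lemma~\ref{lem:tree} to the trees in turn verifies Definition~\ref{def:channel}.

\subsection{Analysis of the Queries}

\begin{proof}[Proof of Theorem~\ref{thm:query}]
Let $m=n$ and $x_0=0^n$, and choose $x_1,\dots,x_{2^n-1}$ independently and uniformly. Let $x_p$ be the only witness for $p$. Put $\sigma(p,x_p)=x_{p+1}$ for $p<2^n-1$, and $\sigma=0^n$ elsewhere. The only solution is the last witness.

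For every pair $(p,x)$, choose independently a uniform color $\chi(p,x)$ and a uniform mask $\xi(p,x)\in\{0,1\}^{n+1}$. We compute each bit of $(R,\sigma)$ as the exclusive or of two lookup gates. One gives the corresponding bit of $\xi$, and the other that of $\xi\oplus(R,\sigma)$. Now apply Lemma~\ref{lem:counter} with the tree channels. The numbers of players and resources and the lengths of the weights are polynomial in $n$. Only the strategy sets of the lookup gates and of the non-seed tree players depend on the random choices. In every $\alpha$-equilibrium, ordinary gates of $L_m$ show the last witness.

The width is constant. A tree has constantly many players. In tree $i$ of level $j$ they all have $\ell_u$ within a constant factor of $2^iU_j$, where $1\le2^i<2K$. Gate $i$ of $L_j$ has $\ell_u$ within a factor two of $4\Theta\Lambda^iU_j\in[U_j,KU_j]$. Since $U_{j-1}=KU_j$, an interval $(x,2x]$ meets only constantly many trees and gates.

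An \emph{inspection} of $(p,x)$ reveals $\chi$, $\xi$, $R$ and $\sigma$ at this pair. We answer best-response queries by inspections. The \emph{candidates} of a non-seed tree player are all triples of a child, a position and a label. The candidates of a lookup gate are all combinations of a pair $(p,x)$ and an output bit. The resource set of a candidate is known in advance, and one inspection decides whether it is a strategy.

To answer a query, scan the candidates in order of price, with lexicographic ties, and return the first one that is a strategy. Whenever the scan inspects a new pair, its color and mask are independent of the past. So the scan stops there with probability at least $1/k$. An algorithm with at most $2^n/(100k)$ queries therefore causes more than $I=2^n/10$ inspections with probability at most $1/10$.

Stop the simulation if it needs more than $I$ inspections, and count the output as one further inspection. Call an inspection \emph{lucky} if it hits $(p,x_p)$ with $p\ge1$ before $(p-1,x_{p-1})$ has been inspected. Until the first lucky inspection, each such $x_p$ is uniform among at least $2^n-I$ strings. So a lucky inspection occurs with probability at most $(I+1)/(2^n-I)\le1/8$ for large $n$. Without one, the last witness cannot be reached. The algorithm succeeds with probability less than $1/4$ on the random game, and hence on some fixed game.
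\end{proof}

\subsection{A Matching Algorithm}

The algorithm rests on a query version of the known approximation of the potential~\cite{MS,PG,BFGTV}.

\begin{lemma}\label{lem:round}
Given $s$, $F$ and $\delta>0$, one can find strategies $s'_F$ with
\[
\phi_F(s'_F,s_{-F})\le(3/2+\delta)\min_{t_F}\phi_F(t_F,s_{-F})
\]
using best-response queries, in time polynomial in the input and $1/\delta$.
\end{lemma}

\begin{proof}
Let $z_e=n_e^{\mathcal N\setminus F}(s)$ and
\[
\Psi(y)=\sum_e\big(f_e(z_e+1)\,y_e+a_ey_e^2/2\big).
\]
If pure strategies of $F$ have load vector $y$, then $\Psi(y)=\phi_F+\sum_ea_ey_e/2\le\frac32\phi_F$. If independent mixed strategies have expected load vector $y$, then $\mathbb E[n_e^F(n_e^F-1)]\le y_e^2$, and so $\mathbb E[\phi_F]\le\Psi(y)$. It suffices to minimize $\Psi$ over mixed strategies up to an error $\delta L$, where $L=\sum_{u\in F}\ell_u\le\min\phi_F$, and then to round by conditional expectations.

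We use the Frank--Wolfe method, starting from strategies of least solo cost. Each step makes one query per player, with the gradient of $\Psi$ as prices. These prices lie between $f_e(1)$ and $(N+1)f_e(1)$, so each strategy returned for $u$ has solo cost at most $(N+1)\ell_u$. Hence $\sum_ea_e(y_e-y'_e)^2=O(N^2L)$ for every iterate $y$ and every returned load vector $y'$. By the standard analysis~\cite{Jaggi}, the error after $t$ steps is $O(N^2L/t)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
We obtain the factor $3/2+3\epsilon$ for $\epsilon\le1/6$. Put $\theta=3/2+\epsilon$, $\rho=3/2+2\epsilon$ and $M=144N^4/\epsilon^2$. Every player starts on a strategy of least solo cost. Players with $\ell_u=0$ stay there and pay nothing. Let $\beta_i=M^{1-i}\max_u\ell_u$ and $B_i=\{u:\beta_{i+1}<\ell_u\le\beta_i\}$. For $i=0,1,\dots$ with $B_i\cup B_{i+1}\neq\emptyset$, phase $i$ repeats the following steps until neither is possible.
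\begin{enumerate}
\item[(a)] A player of $B_i$ moves to a best response, if this reduces its cost by more than a factor $\rho$.
\item[(b)] A non-empty set $F\subseteq B_{i+1}$ moves to the strategies of Lemma~\ref{lem:round} with $\delta=\epsilon/3$, if this reduces $\phi_F$ by more than a factor $1+\epsilon/3$.
\end{enumerate}

\emph{Running time.} Every strategy ever held by a player of $B_i$ has solo cost at most $2N^2\beta_i$. For step~(b) this holds because the new value of $\phi_F$ is at most twice its minimum. So the potential of the two active blocks is at most $2N^4\beta_i$. Each step lowers it by at least $\epsilon\beta_{i+2}/3$, so a phase has polynomially many steps. There are at most $2N$ phases, and a block has at most $2^{\omega\lceil\log_2M\rceil}=(N/\epsilon)^{O(\omega)}$ subsets.

\emph{Effect of one phase.} Let phase $i$ lead from $s$ to $s'$, and let $F$ be the set of players of $B_i$ that move in it. Put $H=B_{i+1}$ and $\Delta=2N^4\beta_{i+1}$, so that $\phi_H\le\Delta$ in all states considered below. Let $\psi$ be the potential of $F$ in the game with $H$ deleted. Then
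\[
\psi\le\phi_F\le\phi_{F\cup H}=\psi+\phi_H\le\psi+\Delta .
\]
Let $C$ be the sum of the costs of the players of $F$ just after their last moves. Inserting them in the order of these moves shows that $\psi(s')\le C$. Every step lowers the potential, and these moves lower it by at least $(\rho-1)C$. Hence $(\rho-1)\psi(s')\le\psi(s)+\Delta-\psi(s')$, that is,
\[
\rho\,\psi(s')\le\psi(s)+\Delta .
\]
At the end of phase $i-1$, step~(b) was not possible for $F$. Since $(1+\epsilon/3)(3/2+\epsilon/3)\le\theta$, this gives
\[
\psi(s)\le\phi_F(s)\le\theta\,\phi_F(s'_F,s_{-F})\le\theta\,(\psi(s')+\Delta).
\]
Together, the two inequalities yield $\psi(s')\le3\Delta/\epsilon$ and $\psi(s)\le7\Delta/\epsilon$. So the strategies of $F\cup H$ in $s$ and in $s'$ have total solo cost at most $12\Delta/\epsilon$. By linearity, the phase changes the cost of any strategy of any other player by at most this amount.

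\emph{Correctness.} A player $u\in B_t$ cannot improve by more than a factor $\rho$ at the end of phase $t$, and it never moves again. The later phases change the cost of each of its strategies by at most $48N^4\beta_{t+2}/\epsilon=\epsilon\beta_{t+1}/3$. Each of its strategies costs more than $\beta_{t+1}$, and $\rho+1\le3$. So in the final state it cannot improve by more than a factor $\rho+\epsilon$.
\end{proof}

\section{Games with Explicit Strategy Sets}\label{sec:explicit}

The players of the tree channel have exponentially many strategies. We now replace a label by a short piece of an algebraic encoding of the witness. Fix $\alpha<4/3$, and enlarge $k$ so that also
\begin{equation}\label{eq:k2}
2-2/k>\alpha\,(3/2+4/k).
\end{equation}
We use two known facts about polynomials. The \emph{agreement} of two functions is the fraction of points on which they are equal.

\begin{theorem}\label{thm:ldt}
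There is a constant $c$ such that the following holds whenever $0<\delta\le1/2$, $|\F|\ge(\mu D/\delta)^c$ and $g:\F^\mu\to\F$.
\begin{enumerate}
\item[(i)] \emph{(Arora and Sudan~\cite{AS}.)} Suppose that the best agreement of $g$ on a random line with a univariate polynomial of degree at most $D$ has expectation at least $\delta$. Then $g$ has agreement at least $\delta^c$ with a polynomial of total degree at most $D$.
\item[(ii)] \emph{(List decoding~\cite{STV,PW}.)} At most $c/\delta$ polynomials of total degree at most $D$ have agreement at least $\delta$ with $g$. They can be listed in time $|\F|^{O(\mu)}$.
\end{enumerate}
\end{theorem}

\subsection{Encoding a Witness}

The encoding follows standard arithmetizations~\cite{BFL,Shen,ALMSS}. What matters here is that the witness determines it completely.

Let the circuit for $R$ consist of NAND gates, and name its nodes by elements of $\{0,1\}^r$, where $r$ is logarithmic in its size. By padding we may assume that $r$ is large, and $o(1)$ refers to $r\to\infty$. Let $\F$ be a prime field with between $r^C$ and $2r^C$ elements, for a sufficiently large constant $C$. Put $\mu=3r+1$ and $D=8r+1$.

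Fix a position $p$. A function $A:\{0,1\}^r\to\F$ lists the node values of an accepting computation on some $(p,x)$ exactly if it satisfies the following equations:
\begin{itemize}
\item $A(u)^2-A(u)=0$ for each input node $u$ of $x$;
\item $A(u)A(v)+A(w)-1=0$ for each gate $w$ with inputs $u,v$;
\item $A(u)$ has its prescribed value at the bits of $p$, at the output gate, and at unused names, where we prescribe $0$.
\end{itemize}
Attach each equation to its own triple, $(u,v,w)$ or $(u,u,u)$. The system then says that, for suitable coefficient tables $H_1,H_2,H_3$,
\begin{equation}\label{eq:P0}
P_0(y):=H_1(y)A(u)A(v)+H_2(y)A(w)+H_3(y)
\end{equation}
vanishes at all $y=(u,v,w)\in\{0,1\}^{3r}$. Extend $A$ and the tables multilinearly, and define
\begin{equation}\label{eq:Pi}
P_i(y)=(1-y_i)\,P_{i-1}(y|_{y_i=0})+y_i\,P_{i-1}(y|_{y_i=1}),\qquad 1\le i\le 3r .
\end{equation}
The system holds exactly if $P_{3r}=0$. For a witness $x$, let $Z_x(y_0,y)$ be the polynomial of degree at most $3r+1$ in $y_0$ with $Z_x(-1,y)=A(u)$ and $Z_x(i,y)=P_i(y)$ for $0\le i\le3r$. Its total degree is at most $D$, and $x$ can be read from it.

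The \emph{test at $\zeta=(y_0,y)\in\F^\mu$} checks the following for a polynomial $Q$ of total degree at most $D$:
\begin{itemize}
\item $Q(y_0,y)$ is the value interpolated from $Q(-1,y),\dots,Q(3r,y)$;
\item $Q(-1,y)=Q(-1,u,0,0)$, and $Q(-1,y)$ equals its linear interpolation between $y_i=0$ and $y_i=1$ for each $i$;
\item with $A=Q(-1,\cdot,0,0)$ and $P_i=Q(i,\cdot)$, equations~\eqref{eq:P0} and~\eqref{eq:Pi} hold at $y$, and $P_{3r}(y)=0$.
\end{itemize}
These are polynomial identities in $\zeta$ of degree at most $3D$. If they hold everywhere, then $Q=Z_x$ for a witness $x$. The Schwartz--Zippel lemma gives the following.

\begin{observation}\label{obs:test}
A polynomial of total degree at most $D$ that is not $Z_x$ for any witness $x$ for $p$ passes the test at only an $o(1)$ fraction of the points $\zeta$.
\end{observation}

The test at $\zeta$ reads $O(r)$ points, which do not depend on $p$. Fix a curve $\pi_\zeta:\F\to\F^\mu$ of degree $O(r)$ through them. A \emph{view} is a triple $v=(\zeta,a,a')\in(\F^\mu)^3$, which defines the map
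\[
v(\tau)=\pi_\zeta(\tau_0)+\tau_1a+\tau_2a' .
\]
A \emph{label} for $v$ is a polynomial in $\tau=(\tau_0,\tau_1,\tau_2)$ of degree at most $D$ in $\tau_2$ and total degree at most $D'$. Here $D'=O(r^2)$ is chosen so that $Q\circ v$ is a label whenever $Q$ has total degree at most $D$. A label is \emph{allowed} for $p$ if its restriction to $\tau_1=\tau_2=0$, read as values along $\pi_\zeta$, passes the test at $\zeta$. There are quasi-polynomially many views and labels.

A \emph{flag} is a pair $(v,\tau)$ with $\tau_1\ne0$, and it lies \emph{over} the point $v(\tau)$. Every point has the same number of flags over it. Two different labels for $v$ agree on only an $o(1)$ fraction of the flags of $v$.

For a random view, the points $v(\tau)$ and $v(\tau')$ are independent and uniform unless $\tau_2/\tau_1=\tau'_2/\tau'_1$. Hence every function $g:\F^\mu\to[0,1]$ satisfies
\begin{equation}\label{eq:sample}
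\operatorname{Var}_v\big(\mathbb E_\tau\, g(v(\tau))\big)\le1/|\F| .
\end{equation}

Now fix a witness $x$ for $p$. We call $Z_x\circ v$ the \emph{true} label of $v$, and all other labels \emph{wrong}. The true label is allowed. The next lemma replaces the colors of Section~\ref{sec:query}.

\begin{lemma}\label{lem:agree}
Fix $0<\delta<1$ and let $r$ be large. Let $\lambda$ and $\lambda'$ assign allowed labels to all views. Draw two independent flags $(v,\tau)$ and $(v',\tau')$ over a uniform point. Then
\[
\Pr\big[\lambda_v\text{ is wrong and }\lambda_v(\tau)=\lambda'_{v'}(\tau')\big]\le\delta ,
\]
or a second witness for $p$ can be computed from $\lambda'$ in time $|\F|^{O(\mu)}$.
\end{lemma}

\begin{proof}
For a point $z$, let $g_i(z)$ be the $i$-th most likely value of $\lambda'_{v'}(\tau')$ among the flags over $z$. Put $q=\lceil2/\delta\rceil$ and $\delta_0=\delta/(2q)$. Each value after the first $q$ has probability at most $\delta/2$, so these values contribute at most $\delta/2$ to the probability in question. It suffices to show for each $g\in\{g_1,\dots,g_q\}$ that
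\begin{equation}\label{eq:g}
\Pr\big[\lambda_v\text{ is wrong and }\lambda_v(\tau)=g(v(\tau))\big]\le\delta_0 .
\end{equation}

Let $\eta=\frac12(\delta_0/2)^c$. By Theorem~\ref{thm:ldt}(ii) we can compute the constant-size list $\mathcal Q$ of polynomials of degree at most $D$ with agreement at least $\eta$ with $g$. If it contains $Z_{x'}$ for a witness $x'\ne x$, we are done.

Otherwise, take any $Q\in\mathcal Q$. The label $Q\circ v$ is both wrong and allowed for only an $o(1)$ fraction of the views. This is trivial for $Q=Z_x$ and follows from Observation~\ref{obs:test} for the other polynomials. Since different labels rarely agree, the probability that $\lambda_v$ is wrong and $\lambda_v(\tau)=Q(v(\tau))$ is $o(1)$.

Call $z$ \emph{explained} if $g(z)=Q(z)$ for some $Q\in\mathcal Q$. By the preceding paragraph, explained points contribute $o(1)$ to~\eqref{eq:g}. Define $g'(z)=z_1^{D+1}$ at explained points and $g'(z)=g(z)$ elsewhere. If~\eqref{eq:g} fails, then $\lambda_v(\tau)=g'(v(\tau))$ with probability at least $\delta_0/2$.

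For fixed $\tau_0$ and $\tau_1\neq0$, the map $\tau_2\mapsto v(\tau)$ is a uniformly random line, on which $\lambda_v$ has degree at most $D$. Theorem~\ref{thm:ldt}(i) gives a polynomial $Q$ of degree at most $D$ with agreement at least $2\eta$ with $g'$. Its agreement with $z_1^{D+1}$ is $o(1)$. So $Q$ equals $g$ on a set of unexplained points of measure at least $\eta$. But then $Q\in\mathcal Q$ and these points are explained, a contradiction.
\end{proof}

\subsection{A Channel for Every Factor below $4/3$}

The channel has layers $1,\dots,T+k-1$, where $T$ is chosen below. Each layer has one player for each of the $V$ views, and the strategies of this player are the labels of its view. For $1\le i\le T$, \emph{window} $i$ consists of the layers $i,\dots,i+k-1$.

Consider the following experiment. Draw a uniform point, independent flags $(v_l,\tau^l)$ over it for $l=0,\dots,k-1$, and a uniform function $h:\F\to\{0,\dots,k-1\}$. Window $i$ has one resource for each outcome, whose weight is $kV\gamma^i$ times the probability of that outcome. The player of view $v_l$ in layer $i+l$ uses this resource if its label $\lambda$ satisfies $h(\lambda(\tau^l))=l$. Nobody else uses it, so its load is at most $k$.

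Every label has weight $\gamma^i$ in each window $i$ that contains its layer. Let the scale $c_t$ of layer $t$ be the sum of $\gamma^i$ over these windows. Given that one of the $k$ players uses a resource, another one uses it with probability $1/k$ if their values differ, and never if they agree. So a player of view $v$ in layer $t$ pays for a label $\lambda$ exactly
\begin{equation}\label{eq:cost}
c_t\Big(1+\sum_{j\ne t}\kappa_j\,d_j(v,\lambda)\Big)
\end{equation}
on these resources. Here $d_j(v,\lambda)$ is the probability that $\lambda$, at a random flag of $v$, disagrees with layer $j$ at a random flag over the same point. The coefficient $\kappa_j$ is the sum of $\gamma^i/(kc_t)$ over the windows containing both $j$ and $t$. For $k\le t\le T$ we have
\begin{equation}\label{eq:kappa}
\sum_{j\ne t}\kappa_j=1-\frac1k,\qquad \sum_{j>t}\kappa_j\le\gamma^k\,\frac{k-1}{2k}\le\frac12 .
\end{equation}

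We complete the channel as follows.
\begin{itemize}
\item The players in the layers $t<k$ are seeds. A seed is a reader of weight $k^2c_t$ that guesses the encoding under $\Enc$ of its label. It reads a circuit that computes the true labels from the input $x$ and from control gates showing $p$. We weight this circuit by Lemma~\ref{lem:circuit}, and denote the total weight of its probes by $W_0$.
\item In all other layers, each strategy requires through guards that its label be allowed for $p$.
\item An output circuit reads the labels of layer $T$ and takes the most frequent value over each point. If the resulting function has agreement at least $3/4$ with a polynomial of degree at most $D$, the circuit finds this unique polynomial by Theorem~\ref{thm:ldt}(ii). It reads a string $x$ from it and outputs $\Enc(x)$. We weight this circuit with $W=2\Gamma W_0$, and denote the total weight of its probes by $W_1$.
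\end{itemize}
Let $T\ge k$ be least with $\gamma^T\ge2kW_1$. The output circuit then costs each player of layer $T$ at most $c_T/k$. Finally, divide all weights and scales by $W_0$.

The number $W_0$ and the sizes of the circuits do not depend on $\Gamma$, and $W_1$ is proportional to $\Gamma$. The scales grow geometrically. So Lemma~\ref{lem:guard} bounds the cost to each control gate by $\Theta\Gamma$, with $\log\Theta$ quasi-polynomial. The size of the channel is a quasi-polynomial times a polynomial in $\log\Gamma$.

\begin{lemma}\label{lem:wave}
This construction satisfies Definition~\ref{def:channel}.
\end{lemma}

\begin{proof}
Assume the hypothesis of the definition. The seeds hold true labels by Lemma~\ref{lem:reader}, and all other players hold allowed labels by Lemma~\ref{lem:guard}. Apply Lemma~\ref{lem:agree} with $\delta=1/(2k^2)$ to all pairs of layers, and assume that it yields no second witness. We show by induction that, in each layer $t\le T$, at most a $1/k$ fraction of the labels is wrong. This holds for the seeds, so let $t\ge k$.

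For a point $z$, let $g(z)$ be the sum over $j<t$ of $\kappa_j$ times the fraction of flags over $z$ whose view has a wrong label in layer $j$. By induction $g$ has mean at most $1/k$. By~\eqref{eq:sample} and Chebyshev's inequality, all but a $k^2/|\F|$ fraction of the views satisfy $\mathbb E_\tau\, g(v(\tau))\le2/k$. For these views, \eqref{eq:cost} and~\eqref{eq:kappa} show that the true label costs at most $(3/2+4/k)c_t$, including guards and probes.

Let $\lambda_v$ be the current label of $v$ in layer $t$, and put $a(v)=\sum_{j\ne t}\kappa_j(1-d_j(v,\lambda_v))$. By Lemma~\ref{lem:agree} and Markov's inequality, at most a $1/(2k)$ fraction of the views have a wrong label and $a(v)>1/k$. Every other player with a wrong label pays at least $(2-2/k)c_t$.

By~\eqref{eq:k2}, a view with a wrong label must lie in one of these two exceptional sets. Their total measure is at most $k^2/|\F|+1/(2k)\le1/k$, which completes the induction.

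In layer $T$, the most frequent value therefore equals $Z_x$ on at least a $1-2/k\ge3/4$ fraction of the points. So the output is $\Enc(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Combine Lemmas~\ref{lem:line}, \ref{lem:counter} and~\ref{lem:wave}. Both $J$ and $\log\Theta$ are quasi-polynomial, and hence so is $\log\Gamma$. The game can therefore be written out in quasi-polynomial time. A solution is recovered from any $\alpha$-equilibrium in quasi-polynomial time as well.
\end{proof}

\section{Conclusion and Open Problems}

For linear congestion games, the best factor achievable with polynomially many best responses lies between $3/2$ and $1.61$, and it equals $3/2$ for bounded width. We have not closed the gap for unbounded width. Step~(b) of our algorithm tries every subset of a block, and we do not know how to avoid this.

For explicit games our bound is weaker in three respects. The constant is $4/3$, the reduction is quasi-polynomial, and the class is UEOPL rather than PLS. The tree channel needs a wrong label to disagree with all labels at nearby depths, whereas Lemma~\ref{lem:agree} gives this only on average. Both channels need the witness to be unique. It remains open whether explicit games are hard for every factor below $3/2$, and whether similar bounds hold in networks.

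\appendix
\section{Appendix}
\subsection*{Missing proofs of Section~\ref{sec:prelim}}

\begin{proof}[Proof of Lemma~\ref{lem:line}]
The defining problem of UEOPL~\cite{FGMS} gives circuits $S,P:\{0,1\}^n\to\{0,1\}^n$ and $V:\{0,1\}^n\to\{0,\dots,2^m-1\}$ with $P(0^n)=0^n\ne S(0^n)$ and $V(0^n)=0$. Its solutions include:
\begin{enumerate}
\item[(1)] a point $x$ with $P(S(x))\ne x$;
\item[(2)] a point $x\ne S(x)$ with $P(S(x))=x$ and $V(S(x))\le V(x)$;
\item[(3)] distinct points $x,y$ with $x\ne S(x)$ and $y\ne S(y)$ such that $V(x)=V(y)$ or $V(x)<V(y)<V(S(x))$.
\end{enumerate}
Let $R(p,x)=1$ exactly if $V(x)\le p<V(S(x))$. Let $\sigma(p,x)=x$ if $p+1<V(S(x))$, and $\sigma(p,x)=S(x)$ otherwise. If $R(0,0^n)=0$, then $0^n$ is already a solution of type (1) or (2). Two witnesses for one position form a solution of type (3).

Finally, suppose that $x$ is a witness for $p$ and $\sigma(p,x)$ is not a witness for $p+1$. Then $y=S(x)\ne x$ satisfies $V(y)=p+1$ and $V(S(y))\le V(y)$. If $y$ is of neither type (1) nor type (2), then $S(y)=y=P(y)$. In that case $P(S(x))=y\ne x$, so $x$ is of type (1).
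\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:reader}]
A correct strategy costs at most $(1+1/k)w$. Any other guess is wrong on at least a $1/2-1/k$ fraction of the probes and costs at least $(3/2-1/k)w$. By~\eqref{eq:k} the ratio exceeds $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:circuit}]
Within the circuit, gate $i$ is probed only by gates with smaller numbers. Outside its own probes it therefore pays at most
\[
W+2\sum_{j=1}^{i-1}W\Lambda^j\le5W\Lambda^{i-1}=W\Lambda^i/k .
\]
Apply Lemma~\ref{lem:reader} in topological order. When we reach a lookup gate, the gates before it are correct, so the wires that it probes form a codeword. The bound on the total weight is a geometric sum.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:guard}]
In an allowed strategy, $u$ is alone on at most $q$ added resources and pays at most $c/k$ for them. Its total cost is then at most $(k^2+2)c$. A strategy that is not allowed contains a resource used by $3k^3q$ guards, so it costs more than $3k^2c\ge\alpha(k^2+2)c$. A guard uses at most one of the resources added for $u$, and pays at most $(3k^3q+1)c/(kq)\le4k^2c$ for it.
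\end{proof}

\end{document}
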